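\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[arrow,matrix]{xy}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rH}{\mathrm{H}}
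\newcommand{\rM}{\mathrm{M}}
\newcommand{\rY}{\mathrm{Y}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Cylinders in the moduli space of vector bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Moduli of vector bundles; Cylinder; Flexible variety; Elementary modification}
\subjclass[2020]{14H60, 14J45, 14R20, 14E08.}

\begin{abstract}
We prove that the moduli space of semistable bundles of rank $r$ and fixed determinant of degree $d$ on a curve of genus at least two contains a cylinder whenever $r$ does not divide $d$. For coprime $r$ and $d$, this answers a question of Cheltsov, Park, Prokhorov and Zaidenberg for this series of rational Fano manifolds. We also show that the automorphisms of the algebra of generalized theta functions act infinitely transitively on its spectrum, away from a subset of codimension at least two. In rank two the spectrum is flexible, and the moduli space is uniformly cylindrical and uniformly rational.
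\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Introduction}
For a smooth projective curve $C$ of genus $g\ge 2$ and a line bundle $L$ of degree $d$, let $\SU_C(r,L)$ be the moduli space of semistable bundles of rank $r\ge2$ with determinant $L$. It is a Fano variety of dimension $(r^2-1)(g-1)$, and its class group is generated by the theta bundle $\Theta$ (\cite{DN89}). When $r$ and $d$ are coprime, it is smooth and rational (\cite{KS99}). This paper is about its \emph{$\Af^k$-cylinders}, that is, its nonempty Zariski open subsets of the form $Z\times\Af^k$. A \emph{cylinder} is an $\Af^1$-cylinder.

Cylinders appear in three related subjects: the local structure of rational varieties, automorphisms of affine cones, and unirationality. In the first, Cheltsov, Park, Prokhorov and Zaidenberg asked whether every smooth rational Fano variety contains a cylinder (\cite[Question 1.3]{CPPZ21}). They expect exceptions, and they pose the problem of deciding which Fano varieties do (\cite[Problem 1.24]{CPPZ21}). A variety is \emph{uniformly cylindrical} if it is covered by cylinders. This notion is parallel to \emph{uniform rationality}, the existence of a cover by open subsets of an affine space, which goes back to a question of Gromov (\cite{Gro89,BB14}).

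In the second subject, Kishimoto, Prokhorov and Zaidenberg showed that a projective variety with class group $\ZZ$ contains a cylinder exactly when its affine cone $Y$ has a nontrivial $\Ga$-action (\cite{KPZ13}). Let $\SAut(Y)$ be the group generated by all such actions. If it has an open orbit, then it is \emph{infinitely transitive} there, that is, $n$-transitive for every $n$ (\cite{AFKKZ13}). If this orbit is the whole smooth locus, $Y$ is called \emph{flexible}.

Finally, Bogomolov, Karzhemanov and Kuyumzhiyan conjectured that every unirational variety is stably birational to a variety $X$ on which $\SAut(X)$ is infinitely transitive (\cite[Conjecture 1.4]{BKK13}). For the moduli of bundles, all three lead to the following.

\begin{problem}\label{prob:main}
Does $\SU_C(r,L)$ contain a cylinder? How large is the automorphism group of the algebra $\bigoplus_{m\ge0}\rH^0(\SU_C(r,L),\Theta^m)$ of generalized theta functions?
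\end{problem}

Most known cylinders in Fano varieties of Picard number one come from group actions or from explicit Sarkisov links in small dimension. See \cite{CPPZ21} for a survey, and \cite{Vir26,AFYM26} for recent work on threefolds. Flexible cones are known, for instance, over flag varieties (\cite{AKZ12}), del Pezzo surfaces of degree four and five (\cite{Per13}), and Fano--Mukai fourfolds of genus ten (\cite{PZ23}). If $g=r=2$ and $d$ is odd, the moduli space is an intersection of two quadrics in $\PP^5$, and a cylinder was found in \cite[Section 5]{KPZ11}. We claim no novelty for this threefold. To our knowledge, no other case of Problem \ref{prob:main} with $r\nmid d$ has been treated. Note that in the coprime case the moduli space has no nonzero vector fields (\cite{NR75}).

\subsection{Main result}
Set $\rM:=\SU_C(r,L)$, $R:=\bigoplus_{m\ge0}\rH^0(\rM,\Theta^m)$ and $\rY:=\Spec R$. The results below hold for every curve $C$ of genus $g\ge2$.

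\begin{theorem}[Theorem \ref{thm:cyl}]\label{thm:cylintro}
Suppose that $r\nmid d$, and let $e$ be the distance from $d$ to $r\ZZ$. Then $\rM$ contains an $\Af^k$-cylinder, where
\begin{equation}\label{eqn:k}
k=\begin{cases} e(r-2e)&\text{if } 2e<r,\\ e^2&\text{if } 2e=r.\end{cases}
\end{equation}
\end{theorem}

These cylinders move in families, and together they produce a very large automorphism group.

\begin{theorem}[Theorem \ref{thm:orbit}]\label{thm:orbitintro}
Suppose that $r\nmid d$. Then $\SAut(\rY)$ has an open orbit on $\rY$. It acts infinitely transitively on this orbit, and the complement has codimension at least two.
\end{theorem}

In rank two we can reach every point.

\begin{theorem}[Theorem \ref{thm:two}]
Suppose that $r=2$ and $d$ is odd. Then $\rY$ is flexible, and $\rM$ is uniformly cylindrical and uniformly rational.
\end{theorem}

Theorems \ref{thm:cylintro} and \ref{thm:orbitintro} do not require $r$ and $d$ to be coprime. This has a consequence for all degrees, including the case of trivial determinant.

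\begin{corollary}[Corollary \ref{cor:BKK}]
The conjecture of Bogomolov, Karzhemanov and Kuyumzhiyan holds for $\SU_C(r,L)$ for all $r$ and $L$.
\end{corollary}

We do not decide whether $\rM$ contains a cylinder when $r$ divides $d$. For $r\ge3$, we do not decide whether the open orbit is the whole smooth locus of $\rY$.

\subsection{Idea of proof}
After twisting and dualizing, we may assume that $\chi(E)=e$ for $E\in\rM$. As in Newstead's work on rationality (\cite{New75}), we present a general $E$ as an extension
\begin{equation}\label{eqn:ext}
0\to W\otimes\cO_C\to E\to Q\to0,\qquad W=\rH^0(E).
\end{equation}
The spaces that we use fit into the following diagram.
\[
\xymatrix{
\cB\ar@{-->}[d]&\cV\ar[l]\ar[d]&\;\cU_p\ar@{_{(}->}[l]\ar[d]^{\pi_p}\\
\rM&\cQ&\cZ_p\ar[l]}
\]
Here $\cB$ and $\cQ$ are stacks of bundles $E$ and $Q$, and $\cV$ is a stack of pairs $(E,W)$. The map $\cV\to\cB$ is an open immersion outside a determinantal divisor $\{\tau=0\}$, which it contracts. So the linear fibers of $\cV\to\cQ$ do not give a cylinder: we need affine lines that never meet $\{\tau=0\}$.

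We find them among the elementary modifications of $E$ at a point $p\in C$, which are closely related to the Hecke curves of \cite{NR78}. The logarithmic derivative of $\tau$, evaluated at $p$, is a linear map $B:W\to Q_p$, and $\pi_p$ records $(Q,W,B)$. If $2e<r$, the first order modifications that annihilate $B$ preserve both $\tau$ and $B$. If $2e=r$, there are none of these, and we use second order modifications that move along parabolas. In either case a vector bundle of rank $k$ acts on the fibers of $\pi_p$.

For Theorem \ref{thm:orbitintro}, we show that a theta function invariant under all these actions vanishes, on a general fiber of $\cV\to\cQ$, exactly where $\tau$ does. Hence it vanishes on a Brill--Noether locus. The same is true after twisting by a general line bundle of degree zero, and an explicit extension shows that the two conclusions are incompatible.

\subsection{Stream of this paper}
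Section \ref{sec:moduli} collects the moduli spaces and the facts about affine cones that we need. The actions are constructed in Section \ref{sec:action}. Sections \ref{sec:cyl} and \ref{sec:aut} contain the proofs of Theorems \ref{thm:cylintro} and \ref{thm:orbitintro}. Section \ref{sec:two} deals with rank two.

\subsection*{Notation}
The ground field is $\CC$. We write $\cO$ and $K$ for the trivial and the canonical bundle of $C$, and $Q_p$ for the fiber of a bundle $Q$ at $p$. Twisting and dualizing show that $\rM$ depends only on $C$, $r$ and $\pm d \bmod r$. Except in Corollary \ref{cor:BKK}, we therefore assume
\[
d=r(g-1)+e,\qquad q:=r-e,\qquad 1\le e\le q.
\]
The letter $W$ denotes a vector space of dimension $e$. The letter $Q$ denotes a bundle of rank $q$ and degree $d$, so that $\chi(Q)=eg$.

\section{Relevant moduli spaces}\label{sec:moduli}

\subsection{Moduli spaces of vector bundles}\label{ssec:bun}
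For $n\ge1$, let $\Coh(n,L)$ be the stack of coherent sheaves of rank $n$ whose determinant is isomorphic to $L$, and let $\Bun(n,L)$ be the open substack of bundles. Both are smooth and irreducible of dimension $n^2(g-1)-g$. The corresponding stacks with fixed degree are also smooth and irreducible. The stack of extensions of a sheaf $T''$ by a sheaf $T'$ is smooth over the stack of pairs $(T',T'')$, with irreducible fibers of dimension $-\chi(T'',T')$. For these facts, see \cite[Appendix]{Hof10}.

Put $\cB:=\Bun(r,L)$. Its stable locus is a $\Gm$-gerbe over the stable locus $\rM^s\subset\rM$.

\begin{proposition}[\cite{DN89}]\label{prop:DN}
The variety $\rM$ is locally factorial, and $\Pic(\rM)=\ZZ\Theta$ with $\Theta$ ample. There is a bundle $G$ with $\chi(E\otimes G)=0$ such that $\Theta$ pulls back, on the stable locus of $\cB$, to the line bundle
\[
\lambda(E):=\det R\Gamma(C,E\otimes G)^{-1}.
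\]
\end{proposition}

In particular $R$ is the Cox ring of $\rM$. It is a finitely generated factorial ring with unit group $\CC^*$. The slope of $G$ is $-e/r$, so $\chi(G)<0$.

Bundles having a subbundle of type $(r_1,d_1)$ and a quotient of type $(r_2,d_2)$ form a locus of codimension at least $r_1r_2(g-1)+d_1r_2-d_2r_1$ in $\cB$. Since $r\nmid d$, this number is at least two whenever $d_1/r_1\ge d_2/r_2$. So the non-stable locus has codimension at least two in $\cB$. The same holds in $\rM$, where its components have codimension $2r_1r_2(g-1)-1$ with $r_1,r_2\ge2$. Therefore every nonzero $f\in R_m$ extends uniquely to a section of $\lambda^m$ on $\cB$, whose zero locus is the closure of its stable part. We denote the extension by $f$ as well.

\subsection{Moduli spaces of pairs}\label{ssec:pairs}
Suppose that $\rH^1(Q)=0$, and put
\[
V_Q:=\Ext^1(Q,W\otimes\cO)=\rH^1(Q^*)\otimes W.
\]
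For $\xi\in V_Q$, let $E_\xi$ be the corresponding extension. Up to sign, its connecting homomorphism is the cup product
\[
\delta_\xi:\rH^0(Q)\to\rH^1(\cO)\otimes W.
\]
Both spaces have dimension $eg$. The polynomial $\tau(\xi):=\det\delta_\xi$ is defined up to a constant factor, and it satisfies
\begin{equation}\label{eqn:tauweight}
\tau(A\xi)=(\det A)^g\,\tau(\xi)\qquad(A\in\GL(W)).
\end{equation}
We have $\tau(\xi)\ne0$ if and only if $\rH^1(E_\xi)=0$, and then $\rH^0(E_\xi)=W$.

Let $z$ be a uniformizer at $p\in C$, and let $u:Q\to W\otimes\cO$ be defined near $p$. The principal part of $z^{-j}u$ gives a class $[z^{-j}u]\in V_Q$, whose cup product with $s\in \rH^0(Q)$ is $[z^{-j}u(s)]$. By Serre duality, $V_Q^*=\Hom(W\otimes\cO,Q\otimes K)$, with pairing
\begin{equation}\label{eqn:pairing}
\langle\varphi,[z^{-j}u]\rangle=\Res_p\tr(z^{-j}u\varphi).
\end{equation}

\begin{lemma}\label{lem:explicit}
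Let $w_1,\dots,w_e$ be a basis of $W$. For $1\le i\le g$ and $1\le j\le e$, choose general points $x_{ij}\in C$ with uniformizers $z_{ij}$, and general linear forms $\ell_{ij}$ on $Q_{x_{ij}}$. Then
\[
\xi=\sum_{i,j}[z_{ij}^{-1}\ell_{ij}]\otimes w_j
\]
satisfies $\tau(\xi)\ne0$. If one $\ell_{ij}$ is replaced by zero, then $\delta_\xi$ has corank one.
\end{lemma}

\begin{proof}
The map $\delta_\xi$ is the composition of $(\ell_{ij}):\rH^0(Q)\to\CC^{eg}$ and the map sending the $(i,j)$-th basis vector to $[z_{ij}^{-1}]\otimes w_j$. Evaluations at points span both $\rH^0(Q)^*$ and $\rH^0(K)^*=\rH^1(\cO)$. So both maps are bijective for general choices, and the two claims follow.
\end{proof}

\begin{definition}
Let $\cQ\subset\Bun(q,L)$ be the open substack of stable bundles with $\rH^1(Q)=0$. Let $\cV$ be the stack of triples $(Q,W,\xi)$ with $Q\in\cQ$ and $\xi\in V_Q$. Let $\cU_0\subset\cV$ be the locus where $\tau\ne0$.
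\end{definition}

The stack $\cQ$ is nonempty for general $L$. Since $\rH^0(Q^*)=0$ for $Q\in\cQ$, the stack $\cV$ is a vector bundle over $\cQ\times B\GL_e$. It is smooth and irreducible, and Riemann--Roch gives $\dim\cV=\dim\cB$. The fiber of $\cV\to\cB$ over $E$ is open in the Grassmannian of $e$-planes in $\rH^0(E)$. This map identifies $\cU_0$ with the open substack of bundles $E$ such that $\rH^1(E)=0$ and $\rH^0(E)\otimes\cO\to E$ is a subbundle with stable quotient.

\begin{lemma}\label{lem:BN}
Let $\cQ'\subset\cQ$ be a nonempty open substack. The bundles $E_\xi$ with $Q\in\cQ'$ and $\tau(\xi)=0$ are dense in the Brill--Noether locus $\cN:=\{E\in\cB\mid\rH^1(E)\ne0\}$.
\end{lemma}

\begin{proof}
A bundle $E$ with a nonzero section of $E^*\otimes K$ is the same as an extension
\[
0\to\cO\to E^*\otimes K\to T\to0
\]
with locally free middle term, where $T\in\Coh(r-1,L^{-1}\otimes K^r)$. By Section \ref{ssec:bun}, these form an irreducible stack of dimension $\dim\cB-e$. It maps onto $\cN$ with fibers of positive dimension. Hence $\cN$ is irreducible of codimension at least $e+1$.

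By Lemma \ref{lem:explicit}, the locus over $\cQ'$ where $\delta_\xi$ has corank one is a nonempty open subset of the divisor $\{\tau=0\}\subset\cV$. On this locus $h^0(E_\xi)=e+1$, so its fibers over $\cN$ have dimension at most $e$. Its image therefore has codimension at most $e+1$ in $\cB$.
\end{proof}

\subsection{The affine cone}
We use the following results of Arzhantsev, Flenner, Kaliman, Kutzschebauch and Zaidenberg.

\begin{theorem}[{\cite[Proposition 1.3, Corollary 1.14, Theorem 2.2]{AFKKZ13}}]\label{thm:AFKKZ}
Let $Y$ be an affine variety of dimension at least two. The orbits of $\SAut(Y)$ are locally closed. There is an open orbit if and only if every invariant rational function is constant. In that case the action on the open orbit is infinitely transitive.
\end{theorem}

\begin{lemma}\label{lem:criterion}
Suppose that $\SAut(\rY)$ fixes no nonzero homogeneous element of $R$ of positive degree. Then it has an open orbit whose complement has codimension at least two.
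\end{lemma}

\begin{proof}
The ring of invariants is graded, because the grading torus normalizes $\SAut(\rY)$. So this ring is $\CC$. Since $R$ is factorial, $R^\times=\CC^*$ and $\Ga$ has no nontrivial characters, the equation of an invariant divisor is invariant. Hence there is no invariant divisor. It follows that an invariant rational function has neither zeros nor poles, and so is constant. Theorem \ref{thm:AFKKZ} gives an open orbit. The divisorial part of its complement is invariant, hence empty.
\end{proof}

\section{Additive group actions via elementary modifications}\label{sec:action}

The goal of this section is to construct a vector bundle that acts on an open subset of $\cU_0$. Fix $p\in C$ and a uniformizer $z$. Adding $[z^{-j}u]$ to $\xi$ reglues $E_\xi$ at $p$ by a unipotent meromorphic automorphism. It changes neither the subbundle $W\otimes\cO$ nor the quotient $Q$.

\subsection{Modifications of first order}
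Suppose that $\rH^1(Q)=0$ and $\tau(\xi)\ne0$. Choose a frame of $Q$ near $p$, and expand $s\in\rH^0(Q)$ as $s=\varepsilon_0(s)+\varepsilon_1(s)z+\cdots$. For $i,j\in\{0,1\}$, define
\[
\iota_j:W\to\rH^1(\cO)\otimes W,\quad w\mapsto[z^{-j-1}]\otimes w,
\qquad\quad B_{ij}:=\varepsilon_i\,\delta_\xi^{-1}\iota_j .
\]
The maps
\[
\sigma_p:=\delta_\xi^{-1}\iota_0:W\to\rH^0(Q),\qquad B=B_p:=B_{00}:W\to Q_p
\]
do not depend on the frame. We also view $\sigma_p$ as a map of sheaves $W\otimes\cO\to Q$. Its expansion at $p$ is $B+B_{10}z+\cdots$.

For constant matrices $u$ and $v$, we have
\begin{equation}\label{eqn:delta}
\delta_{\xi+[z^{-1}u+z^{-2}v]}=\delta_\xi+\iota_0(u\varepsilon_0+v\varepsilon_1)+\iota_1v\varepsilon_0 .
\end{equation}
If we let $p$ vary, keeping the frame and using the uniformizers $z-z(p)$, then the $B_{ij}$ are regular functions of $p$. The derivatives of $\varepsilon_0$ and $\iota_0$ are $\varepsilon_1$ and $\iota_1$, so
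\begin{equation}\label{eqn:Bprime}
B'=B_{10}+B_{01}.
\end{equation}

\begin{lemma}\label{lem:first}
Let $u\in\Hom(Q_p,W)$ and $\tilde\xi=\xi+[z^{-1}u]$.
\begin{enumerate}
\item We have $\tau(\tilde\xi)=\tau(\xi)\det(1+uB)$. If this is nonzero, then $B(\tilde\xi)=B(1+uB)^{-1}$.
\item The covector $\beta:=d\log\tau\in\Hom(W\otimes\cO,Q\otimes K)$ at $\xi$ takes the value $B\,dz$ at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:delta}, $\delta_{\tilde\xi}=\delta_\xi(1+\sigma_pu\varepsilon_0)$ and $\delta_{\tilde\xi}\,\sigma_p=\iota_0(1+uB)$. This gives (1). Differentiating, we get $\langle\beta,[z^{-1}u]\rangle=\tr(uB)$, and (2) follows from \eqref{eqn:pairing}.
\end{proof}

\subsection{Modifications of second order}
If $e=q$ and $B$ is invertible, no nonzero modification of first order preserves $B$. The next lemma provides a substitute.

\begin{lemma}\label{lem:second}
Suppose that $e=q$ and that $B$ is invertible. For each $v$, there is a unique $u$ such that $\tilde\xi=\xi+[z^{-1}u+z^{-2}v]$ satisfies $\tau(\tilde\xi)\ne0$ and $B(\tilde\xi)=B$. It is given by
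\begin{equation}\label{eqn:u}
u=vNv-vB_{10}B^{-1}-B^{-1}B_{01}v,\qquad N:=B_{11}-B_{10}B^{-1}B_{01}.
\end{equation}
\end{lemma}

\begin{proof}
Two solutions differ by a modification of first order, so uniqueness follows from Lemma \ref{lem:first}(1). For existence, define $u$ by \eqref{eqn:u} and put
\[
\rho:=\delta_\xi^{-1}(\iota_1-\iota_0B^{-1}B_{01}),\qquad\tilde\sigma:=\sigma_p-\rho vB.
\]
Then $\varepsilon_0\rho=0$, $\varepsilon_1\rho=N$, $\varepsilon_0\tilde\sigma=B$ and $\varepsilon_1\tilde\sigma=B_{10}-NvB$. Substituting in \eqref{eqn:delta}, we obtain
\[
\begin{split}
\delta_{\tilde\xi}\,\tilde\sigma&=\iota_0\bigl(1+B^{-1}B_{01}vB+uB+vB_{10}-vNvB\bigr)=\iota_0,\\
\delta_{\tilde\xi}\,\rho&=\iota_1+\iota_0(vN-B^{-1}B_{01}).
\end{split}
\]
So the image of $\delta_{\tilde\xi}$ contains the images of $\iota_0$ and $\iota_1$. Modulo these, $\delta_{\tilde\xi}$ agrees with the surjection $\delta_\xi$. Hence $\delta_{\tilde\xi}$ is bijective, and $B(\tilde\xi)=\varepsilon_0\tilde\sigma=B$.
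\end{proof}

\subsection{Construction of the action}

\begin{definition}
\begin{enumerate}
\item Let $\cU_p\subset\cU_0$ be the open substack where $B_p$ is injective.
\item Let $\cZ_p$ be the stack of triples $(Q,W,B)$ with $Q\in\cQ$ and $B:W\to Q_p$ injective. Let $\pi_p:\cU_p\to\cZ_p$ be the natural map.
\item Let $\cA_p$ be the vector bundle on $\cZ_p$ with fiber $\{v\in\Hom(Q_p,W)\mid vB=0\}$ if $e<q$, and with fiber $\Hom(Q_p,W)$ if $e=q$.
\end{enumerate}
\end{definition}

The rank of $\cA_p$ is the number $k$ in \eqref{eqn:k}.

\begin{proposition}\label{prop:action}
The additive group scheme $\cA_p$ acts on $\cU_p$ over $\cZ_p$ by
\[
v*\xi:=\begin{cases}\xi+[z^{-1}v]&\text{if }e<q,\\ \xi+[z^{-1}u+z^{-2}v]\ \text{ with $u$ as in \eqref{eqn:u}}&\text{if }e=q.\end{cases}
\]
\end{proposition}

\begin{proof}
For $e<q$, this follows from Lemma \ref{lem:first}(1). Let $e=q$. The set of classes $\xi+[z^{-1}u+z^{-2}v]$, with $v$ fixed and $u$ arbitrary, does not depend on the frame. By Lemma \ref{lem:second}, $v*\xi$ is its only element in the fiber of $\pi_p$ through $\xi$. So $v*\xi$ is independent of the frame and compatible with isomorphisms of $(Q,W)$. The same uniqueness gives $0*\xi=\xi$ and $v_1*(v_2*\xi)=(v_1+v_2)*\xi$. Formula \eqref{eqn:u} shows that the action is a morphism.
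\end{proof}

\section{Cylinders in $\rM$}\label{sec:cyl}

\subsection{General extensions}
Let $S_p\subset Q_p$ be the image of $\rH^0(Q)$. Let $V_Q^\circ\subset V_Q$ be the set of $\xi$ such that $\tau(\xi)\ne0$ and, for every $p\in C$, the sheaf map $\sigma_p:W\otimes\cO\to Q$ is injective. Since $C$ is proper, this is an open condition on $(Q,\xi)$.

\begin{definition}\label{def:good}
A stable bundle $Q$ with $\rH^1(Q)=0$ is \emph{good} if $V_Q^\circ\ne\emptyset$ and the following hold.
\begin{enumerate}
\item If $e<q$, then $\dim S_p\ge e$ for all $p$, and $\dim S_p\ge e+1$ for general $p$.
\item If $e=q$, then $S_p=Q_p$ for all $p$, and $\rH^0(Q)\to Q|_{2p}$ is surjective for general $p$.
\end{enumerate}
We call $L$ \emph{good} if it is the determinant of a good bundle.
\end{definition}

\begin{lemma}\label{lem:good}
Good bundles form a nonempty open substack of the stack of bundles of rank $q$ and degree $d$. Consequently, good determinants form a dense open subset of $\Pic^d(C)$.
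\end{lemma}

\begin{proof}
The stack is irreducible, its general member is stable, and each condition is open on the locus where $\rH^1(Q)=\rH^0(Q^*)=0$. So it suffices to give one example in this locus for each condition. We use sums of general line bundles. A general line bundle with $\chi=g$ has degree $2g-1$ and is not of the form $K(p)$. So it is base point free, with $g\ge2$ independent sections.

For (2), take $e$ line bundles with $\chi=g$. For (1), take $e-1$ line bundles with $\chi=g$, two with $\chi=g-1$ and $\chi=1$ having disjoint base loci, and $q-e-1$ with $\chi=0$.

For the condition $V_Q^\circ\ne\emptyset$, take $\Lambda_1,\dots,\Lambda_e$ with $\chi=g$ and $q-e$ line bundles with $\chi=0$. By Lemma \ref{lem:explicit} with $e=q=1$, there is an extension of $\Lambda_j$ by $\cO$ with bijective connecting map. Let $\xi$ be the direct sum of these extensions. Since $[z^{-1}]\ne0$ in $\rH^1(\cO)$, the element $\sigma_p(w_j)$ is a nonzero section of $\Lambda_j$ for every $p$. Hence $\xi\in V_Q^\circ$.
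\end{proof}

Since $\rM$ does not depend on the choice of $L\in\Pic^d(C)$, we assume from now on that $L$ is good.

\begin{lemma}\label{lem:submersion}
For every $p$, the map $V_Q^\circ\to\Hom(W,\rH^0(Q))$, $\xi\mapsto\sigma_p$, is smooth. In particular, $\cU_p\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $x\in C$ have uniformizer $z_x$, and let $u\in\Hom(Q_x,W)$. The derivative of $\sigma_p=\delta_\xi^{-1}\iota_0$ in the direction $[z_x^{-1}u]$ is $-\sigma_x\circ u\circ\sigma_p(x)$. For general $x$ the map $\sigma_p(x):W\to Q_x$ is injective, so $u\circ\sigma_p(x)$ is an arbitrary endomorphism of $W$. Thus the image of the differential contains $\Hom(W,\sigma_x(W))$ for general $x$. The classes $[z_x^{-1}]$ span $\rH^1(\cO)$, so the subspaces $\sigma_x(W)$ span $\rH^0(Q)$. This proves smoothness. If $Q$ is good, it follows that $B_p$ is a general element of $\Hom(W,S_p)$ for general $\xi$, and such an element is injective.
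\end{proof}

\subsection{From the stack to the moduli space}
The next lemma spares us from checking that the modified bundles are stable.

\begin{lemma}\label{lem:descent}
Let $\cU\subset\cB$ be an open substack with a nonconstant regular function. Let $a:\Af^k\times\cU\to\cU$ be a morphism such that $a(0,E)\cong E$ and $a(s,a(t,E))\cong a(s+t,E)$ on $\CC$-points. Let $U\subset\rM$ be the complement of the prime divisors that contain no stable member of $\cU$.
\begin{enumerate}
\item The variety $U$ is affine, and $a$ induces an action of $\Ga^k$ on it.
\item If $y\in\rY$ lies over $x\in U$, then every tangent vector to the orbit of $x$ lifts to a tangent vector to the $\SAut(\rY)$-orbit of $y$.
\item Let $f\in R$ be homogeneous and $\SAut(\rY)$-invariant. If $E\in\cU$ and $f(E)\ne0$, then $f(a(t,E))\ne0$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-stable loci have codimension at least two, and $\cB$ and $\rM$ are normal. Hence $\cO(\cU)=\cO(U)$ and $\cO(\Af^k\times\cU)=\cO(U)[t_1,\dots,t_k]$. In particular $U\ne\rM$. By Proposition \ref{prop:DN}, $U=\{b\ne0\}$ for some homogeneous $b\in R$ of positive degree, so $U$ is affine. The pull-back $a^*$ satisfies the identities of a coaction, because they hold at all $\CC$-points. This proves (1).

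A line bundle on a normal variety can be linearized for any action of $\Ga^k$ (\cite[Section 2]{KKLV89}). So the action lifts to $\Spec R[b^{-1}]$. Let $\partial_1,\dots,\partial_k$ be the corresponding locally nilpotent derivations. They kill the unit $b$. For $n\gg0$, the $b^n\partial_i$ are therefore locally nilpotent derivations of $R$, and they define $\Ga$-actions on $\rY$. This proves (2).

In (3) we have $\partial_if=0$, so $f^{\deg b}/b^{\deg f}$ is an invariant element of $\cO(U)=\cO(\cU)$. The section $b$ has no zero on $\cU$, since its zero locus is the closure of its stable part. The claim follows.
\end{proof}

We apply the lemma as follows. The stack $\cZ_p$ is the Grassmann bundle of $e$-planes in $Q_p$ over $\cQ$. As the bundles $Q$ are stable, $\cZ_p$ is a $\Gm$-gerbe over a variety $Z_p$. Scalars act trivially on $\cA_p$, so $\cA_p$ descends to $Z_p$. Choose an affine open subset of $Z_p$ that meets the image of $\cU_p$ and over which $\cA_p$ has a basis $v_1,\dots,v_k$. Let $\cU\subset\cU_p$ be its preimage, and put
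\begin{equation}\label{eqn:a}
a(t,\xi):=(t_1v_1+\dots+t_kv_k)*\xi .
\end{equation}
If $q\ge2$, then $\cU$ dominates $\cQ$, so its map to the chosen affine variety is not constant. If $q=1$, then $\cU$ dominates the affine variety $\PP(V_L)\setminus\{\tau=0\}$, where $\PP(V_L)$ is the space of lines in $V_L$. In both cases $\cU$ has a nonconstant function. By Proposition \ref{prop:action}, Lemma \ref{lem:descent} applies to \eqref{eqn:a}.

\begin{theorem}\label{thm:cyl}
The moduli space $\rM$ contains an $\Af^k$-cylinder, with $k$ as in \eqref{eqn:k}.
\end{theorem}

\begin{proof}
We show that the action of $\Ga^k$ on $U$ has trivial general stabilizer. Take a general $(Q,W,\xi)\in\cU$, so that $E_\xi$ is stable. Since $\cU_0$ is open in $\cB$ and $Q$ is simple, the kernel of the differential $V_Q\to T_{E_\xi}\rM$ is $\End(W)\xi$.

Let $P\subset\rH^1(Q^*)$ be spanned by the principal parts of order at most two at $p$. Then $\dim P\le2q$, while
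\[
\dim\rH^1(Q^*)=eg+q(2g-2)\ge 2e+2q.
\]
So the image of the general map $\xi:W^*\to\rH^1(Q^*)$ meets $P$ trivially. Hence $\End(W)\xi\cap(P\otimes W)=0$.

The derivative of the action in the direction $v$ lies in $P\otimes W$. It remains to see that it is nonzero for $v\ne0$. The slope of $Q$ is $g-1+eg/q$. This exceeds $1$, and it exceeds $2$ if $e=q$. By stability, $\rH^0(Q^*(p))=0$, and $\rH^0(Q^*(2p))=0$ if $e=q$. So the nonzero principal part in question has nonzero class.

The general stabilizer is thus finite, and hence trivial. By Rosenlicht's theorems on quotients and cross-sections (\cite{Ros56}), an invariant open subset of $U$ is isomorphic to $Z\times\Ga^k$.
\end{proof}

\section{Automorphisms of $\rY$}\label{sec:aut}

\subsection{Degeneracy of $d\log\tau$}
Recall from Lemma \ref{lem:first} that $\beta=d\log\tau$ is a map $W\otimes\cO\to Q\otimes K$ whose value at $p$ is $B_p\,dz$.

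\begin{lemma}\label{lem:transversal}
Let $Q$ be good and let $\xi\in V_Q$ be general.
\begin{enumerate}
\item If $e<q$, then $\beta$ is injective on every fiber.
\item If $e=q$, then $\det\beta$ has only simple zeros. If $p$ is one of them, then $\det\sigma_p$ also has a simple zero at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a constructible subset of $V_Q^\circ\times C$ whose fiber over $p$ has codimension at least one for all $p$, and at least two for general $p$. Such a subset cannot dominate $V_Q^\circ$.

By Lemma \ref{lem:submersion}, the map $\xi\mapsto B_p\in\Hom(W,S_p)$ is smooth. The non-injective maps have codimension $\dim S_p-e+1$. So (1) follows from Definition \ref{def:good}(1).

Now let $e=q$, and consider the condition that $\det\sigma_p$ vanishes to order at least two at $p$. It has codimension at least one for every $p$, since $S_p=Q_p$. For general $p$, the map $\xi\mapsto(B,B_{10})$ to the space of pairs of square matrices is smooth, and the condition $\det(B+zB_{10})\equiv0 \bmod z^2$ has codimension two. Hence a general $\xi$ satisfies it at no point $p$. In particular, every $B_p$ then has corank at most one. At a point of corank one, $\det B_p$ has nonzero differential with respect to $\xi$. So the hypersurface $\{\det\beta=0\}\subset V_Q^\circ\times C$ is nonsingular above a dense open subset of $V_Q^\circ$. By generic smoothness, its general fiber is reduced.
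\end{proof}

\subsection{Invariant theta functions}
Let $f\in R_m$ with $m>0$. The determinant of cohomology is additive, so $\lambda(E_\xi)=\lambda(W\otimes\cO)\otimes\lambda(Q)$, canonically and in families. Thus $f$ restricts on each $V_Q$ to a polynomial $F_Q$ with values in a line. An element $A\in\GL(W)$ acts on $\lambda(W\otimes\cO)$ by $(\det A)^{-\chi(G)}$. Therefore
\begin{equation}\label{eqn:Fweight}
F_Q(A\xi)=(\det A)^c\,F_Q(\xi),\qquad c:=-m\chi(G)>0 .
\end{equation}

\begin{proposition}\label{prop:power}
Suppose that $f$ is $\SAut(\rY)$-invariant. Then $F_Q^{\,g}$ is a constant multiple of $\tau^c$ for every good $Q\in\cQ$. Moreover, $f$ vanishes on $\cN$.
\end{proposition}

\begin{proof}
Fix $p$ and $z$, and apply Lemma \ref{lem:descent}(3) to \eqref{eqn:a}. At a point of $\cU$ where $f\ne0$, the polynomial $v\mapsto F_Q(v*\xi)$ has no zero, so it is constant. By density,
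\begin{equation}\label{eqn:inv}
F_Q(v*\xi)=F_Q(\xi)\qquad\text{on all of }\cU_p .
\end{equation}
This holds for every $p$ and every uniformizer.

Let $Q$ be good. We may assume that $F_Q\ne0$. Take a general $\xi\in V_Q$, and let $\varphi\in\Hom(W\otimes\cO,Q\otimes K)$ be the value of $d\log F_Q$ at $\xi$. We claim that $\varphi=\beta A$ for some $A\in\End(W)$.

Suppose that $e<q$. By Lemma \ref{lem:transversal}(1), $\beta$ is the inclusion of a subbundle, and $\xi$ lies in every $\cU_p$. Differentiating \eqref{eqn:inv} gives $\tr(v\varphi(p))=0$ whenever $vB_p=0$. So $\varphi$ factors through $\beta$. Since $\End(W\otimes\cO)=\End(W)$, the claim follows.

Suppose that $e=q$. In a local coordinate and frame, identify $\varphi$ with its coefficient of $dz$. Differentiating \eqref{eqn:inv} at $v=0$ and using \eqref{eqn:pairing} and \eqref{eqn:u}, we obtain
\begin{equation}\label{eqn:ode}
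\varphi'=B_{10}B^{-1}\varphi+\varphi B^{-1}B_{01}
\end{equation}
at every point of $C$ where $B$ is invertible. Let $p$ be a zero of $\det\beta$. By Lemma \ref{lem:transversal}(2), $B^{-1}$ has a simple pole at $p$. Its residue is $\kappa\kappa^*$, where the column vector $\kappa$ spans the kernel of $B_p$ and the nonzero row vector $\kappa^*$ annihilates its image. The two assertions of that lemma, together with \eqref{eqn:Bprime}, say that at $p$
\[
\kappa^*(B_{10}+B_{01})\kappa\ne0,\qquad\kappa^*B_{10}\kappa\ne0 .
\]
The residue of \eqref{eqn:ode} at $p$ is the equation
\[
(B_{10}\kappa)(\kappa^*\varphi)+(\varphi\kappa)(\kappa^*B_{01})=0 .
\]
Multiplying by $\kappa^*$ on the left and by $\kappa$ on the right gives $\kappa^*\varphi(p)\kappa=0$. Multiplying by $\kappa^*$ on the left only then gives $\kappa^*\varphi(p)=0$. Hence $\beta^{-1}\varphi$ is regular at $p$. It is therefore regular on $C$, and so constant. This proves the claim.

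For any $A_1\in\End(W)$, equations \eqref{eqn:Fweight} and \eqref{eqn:tauweight} give
\[
c\tr A_1=\langle\varphi,A_1\xi\rangle=\langle\beta,AA_1\xi\rangle=g\tr(AA_1).
\]
Thus $A$ is the scalar $c/g$, and $g\,d\log F_Q=c\,d\log\tau$ at a general point of $V_Q$. This is the first assertion. As $c>0$, it shows that $f(E_\xi)=0$ whenever $Q$ is good and $\tau(\xi)=0$. The second assertion now follows from Lemma \ref{lem:BN}.
\end{proof}

\begin{theorem}\label{thm:orbit}
The group $\SAut(\rY)$ has an open orbit whose complement has codimension at least two, and it acts infinitely transitively on this orbit.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:AFKKZ} and Lemma \ref{lem:criterion}, it suffices to rule out a nonzero invariant $f\in R_m$ with $m>0$. Suppose that $f$ is one.

For $\eta\in\Pic^0(C)$, tensoring with $\eta$ identifies the stacks, the moduli spaces and the graded rings attached to $L$ and to $L\otimes\eta^r$. By Lemma \ref{lem:good}, $L\otimes\eta^r$ is good for $\eta$ in a dense open subset $\Omega\subset\Pic^0(C)$. Applying Proposition \ref{prop:power} to this determinant, we obtain
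\begin{equation}\label{eqn:twist}
f(E)=0\quad\text{if }\ \rH^1(E\otimes\eta)\ne0\ \text{ for some }\eta\in\Omega .
\end{equation}

Since $\cU_0$ is dense in $\cB$, there is a good $Q\in\cQ$ with $F_Q\ne0$. Take $\xi$ as in Lemma \ref{lem:explicit}. Then $\tau(\xi)\ne0$, so $f(E_\xi)\ne0$ by Proposition \ref{prop:power}. Choose further general points $y_1,\dots,y_{g-2}$, and put
\[
D:=x_{11}+\dots+x_{g1}+y_1+\dots+y_{g-2},\qquad\eta:=K(-D).
\]
The divisor $D$ is general of degree $2g-2\ge g$, so $\eta\in\Omega$.

Let $w_1^*$ be the first element of the dual basis, and consider the composition $W\otimes\cO\xrightarrow{w_1^*}\cO\to\cO(D)$. The obstruction to extending it to $E_\xi$ is the image of $\sum_i[z_{i1}^{-1}\ell_{i1}]$ in $\rH^1(Q^*(D))$. This image is zero, because the poles are bounded by $D$. Hence
\[
\rH^1(E_\xi\otimes\eta)^*=\Hom(E_\xi,\cO(D))\ne0,
\]
which contradicts \eqref{eqn:twist}.
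\end{proof}

\begin{corollary}\label{cor:BKK}
For all $r$ and $L$, the space $\SU_C(r,L)$ is stably birational to a variety $X$ on which $\SAut(X)$ is infinitely transitive.
\end{corollary}

\begin{proof}
If $r\nmid\deg L$, let $X$ be the open orbit in $\rY$. It is birational to $\rM\times\Af^1$. If $r\mid\deg L$, choose $L_1$ of degree $r$. By the theorem of King and Schofield (\cite{KS99}), $\SU_C(2r,L_1)$ is birational to $\SU_C(r,L)\times\Af^{3r^2(g-1)}$, and the first case applies to it.
\end{proof}

\section{Flexibility in rank two}\label{sec:two}

In this section $r=2$, so that $e=q=1$, $d=2g-1$ and $Q=L$. The space $\PP(V_L)\cong\PP^{3g-3}$ is the birational model of $\rM$ studied by Bertram and Thaddeus (\cite{Ber92,Tha94}).

If $\tau(\xi)\ne0$, then $E_\xi$ is stable. Indeed, a line subbundle of degree at least $g$ would give a section with a zero, whereas $\rH^0(E_\xi)$ is spanned by a nowhere vanishing section. Hence
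\[
U_0:=\PP(V_L)\setminus\{\tau=0\}
\]
is an open subset of $\rM$. We first show that such charts cover $\rM$ as the twist varies. The argument is a count of line subbundles, in the manner of \cite{Ray82,LN83}.

\begin{lemma}\label{lem:cover}
Let $E$ be a stable bundle of rank two with $\chi(E)=1$. For general $\eta\in\Pic^0(C)$, the space $\rH^0(E\otimes\eta)$ is spanned by a nowhere vanishing section.
\end{lemma}

\begin{proof}
We have $h^0(E\otimes\eta)\ge1$. The wedge product of two independent sections vanishes somewhere, since $\deg E>0$, and then a linear combination of them has a zero. So it suffices to show that no nonzero section has a zero.

A section with zero divisor $D$ of degree $j\ge1$ gives a line subbundle $A=\eta^{-1}(D)$ of $E$, and $j\le g-1$ by stability. Suppose that this happens for general $\eta$. Then, for some $j$, there is an irreducible locally closed subset $S\subset\Pic^j(C)$ of dimension $n\ge g-j$ consisting of line subbundles of $E$. Put $s:=2g-1-2j$. Then $1\le s\le2g-3$ and $n\ge(s+1)/2$.

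For general $A\in S$, the Quot scheme of $E$ has dimension at least $n$ at some subbundle isomorphic to $A$. Its tangent space there is $\rH^0(\det E\otimes A^{-2})$. So the line bundles $\det E\otimes A^{-2}$ form a family of dimension $n$, have degree $s$, and have at least $n$ independent sections. They are special, since $n>s-g+1$. By Martens' bound (\cite[Chapter IV, Section 5]{ACGH85}, together with Serre duality), such line bundles form a locus of dimension at most $s-2(n-1)$. Thus $3n\le s+2$, which forces $s=n=1$.

Now $\det E\otimes A^{-2}=\cO(x_A)$ for a point $x_A$ that moves with $A$. For distinct $A_1,A_2\in S$, the map $A_1\oplus A_2\to E$ is injective, so $\det E\otimes A_1^{-1}\otimes A_2^{-1}=\cO(y)$ for some point $y$. Hence $x_{A_1}+x_{A_2}\sim2y$. For general $A_1$ and $A_2$, the left side is a general divisor of degree two. It is reduced, and it does not move because $g\ge2$. This is a contradiction.
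\end{proof}

\begin{theorem}\label{thm:two}
If $r=2$ and $d$ is odd, then $\rM$ is uniformly rational and uniformly cylindrical, and $\rY$ is flexible.
\end{theorem}

\begin{proof}
Let $E\in\rM$. By Lemma \ref{lem:cover}, after a general twist we may assume that $L$ is good and that $E=E_\xi$ lies in $U_0\subset\PP^{3g-3}$. This proves uniform rationality.

By \eqref{eqn:tauweight}, $\langle\beta,\xi\rangle=g\ne0$. So $\beta\ne0$, and for all but finitely many $p$ the point $E$ lies in the affine open set $U_p:=\{B_p\ne0\}\subset U_0$. By Proposition \ref{prop:action}, the group $\Ga$ acts on $U_p$ by $t\cdot\xi=(tB^{-1})*\xi$. Since $\deg(K\otimes L)\ge2g+1$, there is $\psi\in\rH^0(K\otimes L)$ with expansion $(z+\cdots)\,dz$ at $p$. The function $h(\xi):=B(\xi)\langle\psi,\xi\rangle$ is homogeneous of degree zero, so it is regular on $U_p$. By \eqref{eqn:pairing},
\[
h(t\cdot\xi)=h(\xi)+t .
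\]
Therefore $U_p\cong h^{-1}(0)\times\Af^1$ is a cylinder containing $E$.

As $p$ varies, the tangent directions of these actions span $T_E\rM$. To see this, represent a covector at $E$ by $\varphi\in\rH^0(K\otimes L)$ with $\langle\varphi,\xi\rangle=0$. If it annihilates all these directions, then it satisfies \eqref{eqn:ode}. By \eqref{eqn:Bprime}, this equation reads $(\varphi/B)'=0$. So $\varphi$ is a multiple of $\beta$, and $\langle\beta,\xi\rangle\ne0$ forces $\varphi=0$.

By Lemma \ref{lem:descent}(2), the $\SAut(\rY)$-orbit of any point $y\in\rY$ over $E$ has dimension at least $\dim\rM=\dim\rY-1$. By Theorem \ref{thm:orbit}, it must be the open orbit. So the open orbit contains every point other than the vertex. The vertex is singular, since $\rM$ is not a projective space. Hence $\rY$ is flexible.
\end{proof}

\begin{remark}
Lemma \ref{lem:cover} has no direct analogue in large rank. Raynaud's examples (\cite{Ray82}) give stable bundles $E$ with $0<\chi(E)<\operatorname{rank}E$ and $\rH^1(E\otimes\eta)\ne0$ for every $\eta\in\Pic^0(C)$. No twist of such a bundle by $\Pic^0(C)$ has a presentation \eqref{eqn:ext} with $\dim W=\chi(E)$.
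\end{remark}

\begin{problem}
Let $r\ge3$ and $d$ be coprime. Is $\rY$ flexible, and is $\rM$ uniformly rational?
\end{problem}

\end{document}
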